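\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[When the rotor-routing torsor and the Bernardi torsor agree]{The blocks of a ribbon graph decide when the rotor-routing torsor and the Bernardi torsor agree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Each vertex of a ribbon graph $G$ determines two torsor structures on the spanning trees of $G$, the rotor-routing torsor and the Bernardi torsor. Ding and, independently, Shokrieh and Wright proved that they differ at some vertex when $G$ is simple and non-planar. We determine all coincidences among these torsors, for every ribbon graph and every pair of basepoints. In particular, if $G$ is loopless, $2$-connected and non-planar, then the two torsors differ at every vertex.
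\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to sharpen the following theorem into a complete classification. Its ``if'' part is due to Matthew Baker and Yao Wang \cite{BW}, who conjectured the converse. The converse was proved by Changxin Ding \cite{Ding} and, independently, by Farbod Shokrieh and Cameron Wright \cite{ShW}.

\begin{Th}[\cite{BW,Ding,ShW}]\label{known}
For a connected simple ribbon graph $G$, the Bernardi torsor $b_v$ equals the rotor-routing torsor $r_v$ at every vertex $v$ if and only if $G$ is planar.
\end{Th}

This theorem does not say at which vertices the torsors differ, and it fails when multiple edges are allowed. We settle both points.

Loops affect neither torsor, so \emph{we delete all loops} throughout the paper. A \emph{block} of $G$ is a maximal connected subgraph that has at least one edge and no cut vertex of its own. It inherits a ribbon structure from $G$. For a vertex $x$ and a block $K$, we write $x_K$ for the vertex of $K$ nearest to $x$.

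Suppose that two distinct blocks $K$ and $L$ share a vertex $c$. The edges of $L$ cut the cyclic ordering around $c$ into \emph{gaps}. We say that $K$ and $L$ \emph{cross} at $c$ if the edges of $K$ occupy at least two gaps. This means that the pattern $K,L,K,L$ occurs around $c$, so it is a symmetric relation. We say that $L$ \emph{bisects} $K$ if the edges of $K$ occupy exactly two gaps and, for every vertex $w\neq c$ of $K$, each of these two gaps contains half of the edges joining $c$ to $w$.

\begin{Th}\label{main}
Let $G$ be a connected ribbon graph, possibly with multiple edges, and let $v$ be a vertex. Then $b_v=r_v$ if and only if both of the following hold.
\begin{enumerate}
\item[(i)] Every block of $G$ is planar.
\item[(ii)] Whenever blocks $K$ and $L$ cross at $c$ and $v_L\neq c$, the block $L$ bisects $K$.
\end{enumerate}
\end{Th}

We deduce this from a result in which the two basepoints may differ. A \emph{theta} is a union of three internally disjoint paths between two distinct vertices, its \emph{branch vertices}. Following \cite{Ding}, we call a theta \emph{of type I} if its three paths have the same cyclic order at the two branch vertices.

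\begin{Th}\label{two}
Let $G$ be a connected ribbon graph, possibly with multiple edges, and let $p,q$ be vertices, not necessarily distinct.
\begin{enumerate}
\item[(a)] We have $b_p=r_q$ if and only if both of the following hold.
\begin{enumerate}
\item[(i)] For every block $K$, every type I subgraph of $K$ has branch vertices $p_K$ and $q_K$.
\item[(ii)] Whenever blocks $K$ and $L$ cross at $c$, we have $p_L=q_L$, and if this vertex is not $c$, then $L$ bisects $K$.
\end{enumerate}
\item[(b)] The equalities $r_p=r_q$ and $b_p=b_q$ are equivalent. They hold if and only if every block $L$ with $p_L\neq q_L$ is planar and crosses no other block.
\end{enumerate}
\end{Th}

In both theorems, condition (ii) is imposed on all ordered pairs $(K,L)$.

\begin{Cor}\label{cor}
Let $G$ be a connected loopless ribbon graph with $n$ vertices.
\begin{enumerate}
\item If some block of $G$ is non-planar, then $b_v\neq r_v$ for \emph{every} vertex $v$.
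\item We have $b_v=r_v$ for all $v$ if and only if all blocks are planar and any two crossing blocks bisect each other.
\item If $G$ is simple and non-planar, then $b_v\neq r_v$ for at least four vertices $v$. The bound is attained for every $n\geq5$.
\item If $G$ is non-planar and has no cut vertex, then the $2n$ torsors $b_v,r_v$ are pairwise distinct, except that $b_p=r_q$ and $b_q=r_p$ may hold for a single pair $p\neq q$.
\end{enumerate}
\end{Cor}

Let us recall where these questions come from. By the Matrix-Tree Theorem, the Picard group $\Pic^0(G)$ and the set $S(G)$ of spanning trees have the same size. A \emph{torsor} structure on $S(G)$ is a simply transitive action of $\Pic^0(G)$. A \emph{ribbon graph} is a graph with a cyclic ordering of the edges around each vertex, and it is \emph{planar} if these orderings come from an embedding in the oriented plane.

Holroyd \textit{et al.} \cite{H} constructed the torsor $r_v$ from a ribbon structure and a basepoint $v$. Melody Chan, Thomas Church, and Joshua A. Grochow \cite{CCG} showed that all basepoints give the same torsor exactly when $G$ is planar. Baker and Wang \cite{BW} built $b_v$ from a bijection of Olivier Bernardi \cite{Bernardi} and proved the corresponding statement for it. Theorem~\ref{two}(b) refines these two results to a single pair of basepoints and shows that they are equivalent to each other.

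The strongest earlier comparison of $b_v$ with $r_v$ known to us is in \cite{ShW}. Besides Theorem~\ref{known}, it is shown there that a graph with multiple edges has \emph{some} vertex of disagreement if it contains a ``proper witness pair'', which amounts to a type I subgraph. By Corollary~\ref{cor}(1), \emph{every} vertex of such a graph is a vertex of disagreement. The paper \cite{ShW} also exhibits a graph whose torsors agree at one vertex and differ at another, and \cite{Ding} gives a non-planar graph whose torsors agree everywhere. Theorem~\ref{main} identifies all examples of either kind.

Section~\ref{Background} reviews the two torsors and the results that we quote. In Section~\ref{Technical} we find a quantity that is conserved along the Bernardi tour and links the two torsors. We use it to split the problem into one condition for each block and one for each pair of adjacent blocks. This step extends the wedge sum decomposition of \cite{Ding}. In Section~\ref{Proof} we treat a single block and prove the theorems.

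Two other works are related to Theorem~\ref{two}. Alex McDonough \cite{McD} observed the equality $b_p=r_q$ on graphs with two vertices, and his Lemma 13 is a reduction to the blocks lying between two basepoints. Lilla T\'othm\'er\'esz \cite[Proposition 4.1]{T2} gave a criterion for $r_p=r_q$ in terms of her tour-rotor action.

\section{Background}\label{Background}

Graphs are finite, connected and loopless, and have at least two vertices. Paths and cycles do not repeat vertices, and two parallel edges form a cycle.

Each edge gives two opposite \emph{arcs} $d$ and $\bar d$. An arc $d$ has a tail $t(d)$ and a head $h(d)$, and we put $\partial d=(h(d))-(t(d))$. The arcs \emph{at} $v$ are those with tail $v$. The ribbon structure is recorded by the permutation $\sigma$ that sends an arc at $v$ to the next arc at $v$. If $T$ is a spanning tree and $v\neq x$, then $T(v,x)$ denotes the first arc of the path in $T$ from $v$ to $x$.

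A \emph{divisor} is an integer combination of the symbols $(v)$, $v\in V(G)$, and its degree is the sum of the coefficients. The \emph{principal} divisors are those of the form
$$\Delta f=\sum_{v}\sum_{d\text{ at }v}\bigl(f(v)-f(h(d))\bigr)(v),\qquad f:V(G)\to\mathbb Z.$$
For example, $\sum_{d\text{ at }v}\partial d$ is principal. We write $D\sim D'$ if $D-D'$ is principal, $[D]$ for the class of $D$, and $\Pic^k(G)$ for the set of classes of degree $k$. Put $g=\#E(G)-\#V(G)+1$.

For the \emph{rotor-routing torsor} $r_y$, take a spanning tree $T$, give each vertex $v\neq y$ the \emph{rotor} $T(v,y)$, and put a chip at a vertex $x$. While the chip is at a vertex $v\neq y$, replace the rotor $d$ of $v$ by $\sigma d$ and move the chip to $h(\sigma d)$. By \cite{H}, the chip reaches $y$, and the rotors are then the arcs $T'(v,y)$ of a spanning tree $T'$. Moreover, the rule $[(x)-(y)]\cdot T=T'$ extends to a simply transitive action $r_y$ of $\Pic^0(G)$.

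For the \emph{Bernardi torsor}, the \emph{tour} of $T$ is the cyclic ordering of all arcs of $G$ in which $d$ is followed by $\sigma\bar d$ if its edge is in $T$, and by $\sigma d$ otherwise \cite{Bernardi}. Let $d$ be an arc of $T$, and let $A$ be the component of $T-d$ containing $h(d)$. By induction on the size of $A$, the arcs that follow $d$, up to and including $\bar d$, are exactly the arcs with tail in $A$, and the next arc is $\sigma d$. We call this stretch the \emph{excursion behind} $d$. Thus the arcs at any vertex occur in the tour in their cyclic order, and each tree arc among them is followed by its excursion.

Now read the tour starting from an arc $a$. For each edge outside $T$, put a chip at the tail of whichever of its two arcs comes first. The resulting divisor is $\beta_a(T)$. The map $T\mapsto[\beta_a(T)]$ is a bijection $S(G)\to\Pic^g(G)$, and $b_v$ is the action that makes it equivariant, where $a$ is any arc at $v$; see \cite{Bernardi,BW}.

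A loop would only delay the chip in the first process and add a fixed chip in the second. This is why loops may be deleted.

We quote two results. Both allow multiple edges.

\begin{Th}[{\cite[Theorem 2]{CCG}, \cite[Theorem 7.1]{BW}}]\label{planar}
The torsor $r_v$ is independent of $v$ if and only if $G$ is planar. If $G$ is planar, then $b_v=r_v$ for all $v$.
\end{Th}

A subgraph is \emph{of type II} if it consists of two cycles with exactly one common vertex, around which their edges alternate. Subgraphs of types I and II are non-planar. Conversely, we have the following.

\begin{Lemma}[{\cite[Lemma 30]{Y}}]\label{types}
Every non-planar ribbon graph has a subgraph of type I or of type II.
\end{Lemma}

At each vertex of an oriented cycle $C$, the two edges of $C$ divide the remaining edges into those on the left and those on the right of $C$. Let $P$ be a path with no edge on $C$ that meets $C$ exactly in its two distinct ends. Comparing the cyclic orders at these ends shows that the theta $C\cup P$ is of type I if and only if $P$ leaves $C$ and returns to $C$ on opposite sides.

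A \emph{coordinate} for a torsor is a map $F:S(G)\to\Pic^k(G)$ such that $F([D]\cdot T)=F(T)+[D]$ for all $[D]$ and $T$. It is necessarily a bijection.

\begin{Lemma}\label{compare}
Two torsors with coordinates $F_1$ and $F_2$ agree if and only if $F_1-F_2$ is constant.
\end{Lemma}

\begin{proof}
If the actions agree, then $F_1-F_2$ is invariant under a transitive action. If $F_1-F_2$ is constant, then the bijection $F_1$ is equivariant for both actions.
\end{proof}

The smallest type I graph already shows why two basepoints are of interest (compare \cite{McD}). Join $p$ and $q$ by edges $e_0,e_1,e_2$, in this cyclic order at both ends. If $a$ is the arc of $e_0$ at $p$, then $\beta_a(e_i)=i(p)+(2-i)(q)$. So, with indices modulo $3$, the class $[(q)-(p)]$ sends $e_i$ to $e_{i-1}$ under $b_p$. It sends $e_i$ to $e_{i+1}$ under $r_p$ and to $e_{i-1}$ under $r_q$. Hence $b_p=r_q\neq r_p$.

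\section{Technical lemmas: a conserved quantity and the decomposition into blocks}\label{Technical}

Our strategy is to write down coordinates for all the torsors at once, so that no long rotor-routing process has to be followed.

\begin{Def}
A \emph{potential} is a map $\varphi$ from the arcs of $G$ to $\Pic^0(G)$ such that $\varphi(\sigma d)=\varphi(d)+[\partial(\sigma d)]$ for every arc $d$. Given a potential and a vertex $x$, put
$$R_x(T)=-\sum_{v\neq x}\varphi(T(v,x)).$$
\end{Def}

Potentials exist because $\sum_{d\text{ at }v}\partial d\sim0$ for every $v$. We fix one. The next lemma restates T\'othm\'er\'esz's description of rotor-routing by linear equivalence \cite{T1}.

\begin{Lemma}\label{rotor}
The map $R_y$ is a coordinate for $r_y$.
\end{Lemma}

\begin{proof}
When a rotor turns from $d$ to $\sigma d$, the class of the chip and the sum of $\varphi$ over all rotors both increase by $[\partial(\sigma d)]$. So their difference never changes. If $T'=[(x)-(y)]\cdot T$, this gives $[(x)]+R_y(T)=[(y)]+R_y(T')$. The classes $[(x)-(y)]$ generate $\Pic^0(G)$.
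\end{proof}

The link between the two kinds of torsors is the following conservation law.

\begin{Lemma}\label{conserved}
For every spanning tree $T$, the class
\begin{equation}\label{M}
M(T)=[\beta_a(T)+(t(a))]+R_{t(a)}(T)-\varphi(\sigma^{-1}a)
\end{equation}
is independent of the arc $a$.
\end{Lemma}

\begin{proof}
The tour passes through all arcs, so it suffices to compare $a$ with its successor $a'$ in the tour. Note that $\varphi(\sigma^{-1}a)=\varphi(a)-[\partial a]$.

\smallskip\noindent Case 1: the edge of $a$ is not in $T$.

Here $a'=\sigma a$ and $t(a')=t(a)$. Starting at $a'$ moves $a$ from the first place to the last, so the chip of this edge moves from $t(a)$ to $h(a)$. Hence $\beta_{a'}(T)-\beta_a(T)=\partial a$, as in the proof of \cite[Theorem 4.1]{BW}. This is cancelled by $\varphi(\sigma^{-1}a')-\varphi(\sigma^{-1}a)=[\partial a]$.

\smallskip\noindent Case 2: the edge of $a$ is in $T$.

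Here $a'=\sigma\bar a$, $t(a')=h(a)$ and $\beta_{a'}(T)=\beta_a(T)$. So the first term of \eqref{M} increases by $[\partial a]$. Moving the root of $T$ from $t(a)$ to $h(a)$ only replaces the rotor $\bar a$ by the rotor $a$, so the second term increases by $\varphi(\bar a)-\varphi(a)$. The last term, with its sign, increases by $-\varphi(\bar a)+\varphi(a)-[\partial a]$. These three changes add up to zero.
\end{proof}

For vertices $p$ and $q$ we define two functions on $S(G)$:
$$F^+_{p,q}=M-R_p-R_q,\qquad F^-_{p,q}=R_p-R_q.$$

\begin{Cor}\label{criterion}
We have $b_p=r_q$ if and only if $F^+_{p,q}$ is constant. Each of the equalities $r_p=r_q$ and $b_p=b_q$ holds if and only if $F^-_{p,q}$ is constant.
\end{Cor}

\begin{proof}
If $a$ is an arc at $x$, then $M-R_x$ differs from $[\beta_a]$ by a constant, so it is a coordinate for $b_x$. Now apply Lemmas~\ref{compare} and~\ref{rotor}.
\end{proof}

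The next lemma will tell us when the changes in $F^{\pm}_{p,q}$ vanish.

\begin{Lemma}\label{star}
Let $K$ be a graph without cut vertices, let $X$ be a set of arcs at a vertex $c$, and let $k\in\{1,2\}$. Then $k\sum_{d\in X}\partial d\sim0$ if and only if one of the following holds:
\begin{enumerate}
\item $X$ is empty;
\item $X$ contains all arcs at $c$;
\item $k=2$ and, for every $w\neq c$, the set $X$ contains half of the arcs from $c$ to $w$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $n_w$ be the number of arcs from $c$ to $w$, and let $x_w$ of them lie in $X$. The divisor in question is principal if and only if there is an integer function $f$ with $f(c)=0$ and
\begin{equation}\label{lap}
kx_w=n_wf(w)+\sum_{d\text{ at }w,\ h(d)\neq c}\bigl(f(w)-f(h(d))\bigr)\qquad\text{for all }w\neq c.
\end{equation}
In the three listed cases we may take $f$ equal to $0$, $k$ and $1$, respectively, on $K-c$.

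Conversely, let $f$ satisfy \eqref{lap}. Suppose that the maximum of $f$ on $K-c$ is at least $k$, and let $w$ attain it. The right side of \eqref{lap} is at least $kn_w$ and the left side is at most $kn_w$. Hence $x_w=n_w$, and all neighbors of $w$ in $K-c$ also attain the maximum. Since $K-c$ is connected, (2) follows. In the same way, if the minimum of $f$ on $K-c$ is at most $0$, then (1) follows. Otherwise $0<f<k$ on $K-c$. Then $k=2$ and $f=1$ on $K-c$, and \eqref{lap} gives (3).
\end{proof}

We now pass from $G$ to its blocks. The restriction $T\mapsto(T_K)_K$ identifies $S(G)$ with $\prod_KS(K)$. For a block $K$, let $\pi_K$ be the map on divisors given by $(x)\mapsto(x_K)$. It fixes $\partial d$ if $d$ is an arc of $K$, and kills $\partial d$ otherwise. Therefore $\pi_K(\Delta f)=\Delta_K(f|_K)$, where $\Delta_K$ is the Laplacian of $K$, and so $\pi_K$ is defined on classes.

A class of degree $0$ vanishes if all its images under the maps $\pi_K$ vanish. Indeed, a divisor $D$ of degree $0$ is a sum of divisors $\partial d$, so $D=\sum_K\pi_KD$. Also, a principal divisor $\Delta_Kf$ of $K$ is the Laplacian on $G$ of the function $x\mapsto f(x_K)$.

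\medskip\noindent\textbf{Notation:} Put $\varphi_K=\pi_K\circ\varphi$. Its restriction to the arcs of $K$ is a potential for $K$. We denote by $R^K_x$, $M^K$ and $F^{K,\pm}_{x,y}$ the functions on $S(K)$ defined by this potential. If $L\neq K$ is a block sharing a vertex $c$ with $K$, and $U\in S(L)$, we put
$$\varepsilon^x_{K,L}(U)=\begin{cases}\varphi_K(U(c,x_L))&\text{if }x_L\neq c,\\0&\text{if }x_L=c,\end{cases}
\qquad\qquad\eta^{\pm}_{K,L}=\varepsilon^q_{K,L}\pm\varepsilon^p_{K,L}.$$

\begin{Lemma}\label{blocks}
Fix a sign. The function $F^{\pm}_{p,q}$ is constant if and only if $F^{K,\pm}_{p_K,q_K}$ is constant for every block $K$, and $\eta^{\pm}_{K,L}$ is constant for every ordered pair of distinct blocks with a common vertex.
\end{Lemma}

\begin{proof}
Fix $K$, and write $\equiv$ for equality up to a term independent of $T$. In the sums below, $L$ runs over the other blocks that meet $K$. We claim that
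\begin{equation}\label{Rblock}
\pi_KR_x(T)\equiv R^K_{x_K}(T_K)-\sum_L\varepsilon^x_{K,L}(T_L).
\end{equation}
If $v\notin K$, then $\varphi_K$ is constant on the arcs at $v$, so $v$ contributes a constant to the left side. If $v\in K$ and $v\neq x_K$, then $T(v,x)=T_K(v,x_K)$, and these vertices contribute $R^K_{x_K}(T_K)$. If $x\in K$, there is no further vertex and every $\varepsilon^x_{K,L}$ is zero. If $x\notin K$, the vertex $c=x_K$ remains. All paths from $c$ to $x$ begin in the same block $L$, and $T(c,x)=T_L(c,x_L)$. So $c$ contributes $-\varepsilon^x_{K,L}(T_L)$, while $\varepsilon^x_{K,L'}=0$ for the other blocks $L'$. This proves \eqref{Rblock}.

Next we compute $M(T)$ with an arc $a$ of $K$. If a tree arc outside $K$ has its tail in $K$, then the excursion behind it contains no arc of $K$. Hence the arcs of $K$ occur in the tour of $T$ in the same order as in the tour of $T_K$, and the edges of $K$ contribute the Bernardi divisor of $T_K$ to $\beta_a(T)$. Every other block contributes a fixed number of chips, and $\pi_K$ sends all its vertices to a single vertex. Together with \eqref{Rblock} for $x=t(a)$, this gives $\pi_KM(T)\equiv M^K(T_K)$. Therefore
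$$\pi_KF^{\pm}_{p,q}(T)\equiv F^{K,\pm}_{p_K,q_K}(T_K)+\sum_L\eta^{\pm}_{K,L}(T_L).$$
The trees $T_K$ and $T_L$ vary independently, so the right side is constant if and only if each term is. Finally, $F^{\pm}_{p,q}$ is constant if and only if all $\pi_KF^{\pm}_{p,q}$ are.
\end{proof}

The factor $2$ in the following proof is the one that appears in the treatment of type B graphs in \cite{Ding}.

\begin{Lemma}\label{cross}
Let $K$ and $L$ be distinct blocks with a common vertex $c$.
\begin{enumerate}
\item If $p_L\neq q_L$, then each of $\eta^+_{K,L}$ and $\eta^-_{K,L}$ is constant if and only if $K$ and $L$ do not cross.
\item If $p_L=q_L$, then $\eta^-_{K,L}=0$. Moreover, $\eta^+_{K,L}$ is constant if and only if $p_L=c$, or $K$ and $L$ do not cross, or $L$ bisects $K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $A$ be the set of arcs of $L$ at $c$. If $e,e'\in A$ bound a gap, and $X$ is the set of arcs of $K$ in this gap, then
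$$\varphi_K(e')-\varphi_K(e)=\Bigl[\sum_{d\in X}\partial d\Bigr]\in\Pic^0(K).$$
By Lemma~\ref{star}, $\varphi_K$ is constant on $A$ if and only if $K$ and $L$ do not cross. If they cross, the same lemma shows that $2\varphi_K$ is constant on $A$ if and only if every occupied gap contains half of the arcs from $c$ to each $w\in K$. This says that $L$ bisects $K$.

Since $L-c$ is connected, for each $e\in A$ there is a tree $U_e\in S(L)$ in which $c$ is a leaf attached by $e$. If $p_L=q_L\neq c$, the values of $\eta^+_{K,L}$ are therefore exactly the classes $2\varphi_K(e)$, $e\in A$. If $p_L=q_L=c$, then $\eta^+_{K,L}=0$. This proves (2). If exactly one of $p_L,q_L$ equals $c$, the values of $\eta^{\pm}_{K,L}$ are, up to a fixed sign, the classes $\varphi_K(e)$, and (1) follows.

It remains to prove (1) when $p_L$, $q_L$ and $c$ are distinct. If the blocks do not cross, both functions are constant. Suppose that they cross. Partition $A$ into non-empty sets $A_1,A_2$ on which $\varphi_K$ takes no common value. In $L$, split $c$ into two vertices $c_1,c_2$, giving $c_i$ the edges of $A_i$.

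No single vertex $z$ separates $\{c_1,c_2\}$ from $\{p_L,q_L\}$ in the new graph. For $z=c_i$ this holds because $L-c$ is connected, and for any other $z$ it holds because $L-z$ is connected. By Menger's theorem there are two disjoint paths between these pairs. In $L$ they form a path from $p_L$ to $q_L$ through $c$, which we extend to a tree $U\in S(L)$. The arcs $e=U(c,p_L)$ and $e'=U(c,q_L)$ lie in different sets $A_i$. Hence
$$\eta^{\pm}_{K,L}(U)-\eta^{\pm}_{K,L}(U_e)=\varphi_K(e')-\varphi_K(e)\neq0.\qedhere$$
\end{proof}

We finish with two structural lemmas. The first is implicit in \cite[Section 3]{Ding}.

\begin{Lemma}\label{theta}
A ribbon graph $K$ without cut vertices is planar if and only if it has no subgraph of type I.
\end{Lemma}

\begin{proof}
By Lemma~\ref{types}, it suffices to produce a type I subgraph from a type II subgraph $C_1\cup C_2$. Let $c$ be the common vertex of the two cycles. Take a shortest path $Z$ in $K-c$ from $C_1-c$ to $C_2-c$. The two edges of $C_2$ at $c$ lie on opposite sides of $C_1$, so one of them lies on the side opposite to the first edge of $Z$. Start along this edge, follow $C_2$ to the end of $Z$, and return along $Z$. This path and $C_1$ form a theta of type I.
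\end{proof}

\begin{Def}
Let $K$ be a graph without cut vertices, and let $p\neq q$ be vertices. A \emph{piece} of $K$ is either an edge joining $p$ and $q$, or a component of $K-\{p,q\}$ together with the edges joining it to $p$ and $q$.
\end{Def}

The pieces partition the edges of $K$. Since $K$ has no cut vertex, every piece contains a path from $p$ to $q$. Conversely, every such path lies in one piece.

\begin{Lemma}\label{pieces}
Let $K$ be a ribbon graph without cut vertices, and let $p\neq q$. Suppose that every type I subgraph of $K$ has branch vertices $p$ and $q$. Then the arcs of each piece form an interval around $p$ and an interval around $q$. One can permute the intervals around $q$, keeping the order inside each of them, so that the resulting ribbon graph $K'$ is planar.
\end{Lemma}

\begin{proof}
Suppose that arcs $e,f,e',f'$ occur in this order around $p$, where $e,e'$ lie in a piece $N$ and $f,f'$ do not. Then $N$ is not a single edge, and there is a cycle $C$ in $N-q$ through $e$ and $e'$. Take a shortest path $Z$ in $N-p$ from $C-p$ to $q$, and let $x$ be its first vertex. One of $f,f'$ lies on the side of $C$ opposite to the first edge of $Z$. Extend this arc inside its piece to a path from $p$ to $q$, and continue backwards along $Z$. With $C$ this gives a type I subgraph having the branch vertex $x\notin\{p,q\}$, a contradiction. So the arcs of each piece form an interval around $p$, and by symmetry around $q$.

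Define $K'$ by arranging the intervals around $q$ in the reverse of their cyclic order around $p$. By Lemma~\ref{theta}, it suffices to show that $K'$ has no type I subgraph. Suppose that $H$ is one.

\smallskip\noindent Case 1: $q$ is a branch vertex of $H$, and the three arcs of $H$ at $q$ lie in three different pieces.

A path starting at $q$ can leave its piece only through $p$. If the other branch vertex were not $p$, two of the three paths would have $p$ as an interior vertex. So it is $p$, and the three paths lie in different pieces. By the construction of $K'$ they have opposite cyclic orders at $p$ and $q$, a contradiction.

\smallskip\noindent Case 2: $H$ is not as in Case 1.

Then $H$ inherits the same ribbon structure from $K$ and from $K'$. So it is of type I in $K$, its branch vertices are $p$ and $q$, and two of its paths lie in one piece. Consequently $K-\{p,q\}$ contains a path joining interior vertices of two different paths of $H$. Let $Z$ be a shortest such path, with ends $x$ and $y$. Then $H\cup Z$ is a subdivision of the complete graph on $p,q,x,y$.

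Fix a planar ribbon structure on $H\cup Z$. Give each of the four vertices the sign $+$ or $-$ according to whether its cyclic order in this structure agrees with the one inherited from $K$. Deleting the subdivided edge between two of the four vertices leaves a theta whose branch vertices are the other two. This theta is of type I exactly when its branch vertices have opposite signs. Applying this to $H$, we see that $p$ and $q$ have opposite signs. So the sign of $x$ is opposite to one of theirs, and $x$ is a branch vertex of a type I subgraph of $K$. This is again a contradiction.
\end{proof}

\section{Proof of the main result}\label{Proof}

By Lemmas~\ref{blocks} and~\ref{cross}, what remains is the case of a single block. It takes three propositions.

The first one compares two trees that differ by one turn of a rotor, as is done in \cite{Ding,ShW}. We make the turn at a leaf, far from the basepoints if necessary, and use Lemma~\ref{conserved} to start the tour next to it. Turns at a leaf are used for a different purpose in \cite{GM}.

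\begin{Prop}\label{necessary}
Let $K$ be a ribbon graph without cut vertices, and let $p,q$ be vertices, possibly equal. If $b_p=r_q$, then every type I subgraph of $K$ has branch vertices $p$ and $q$.
\end{Prop}

\begin{proof}
Suppose that a type I subgraph $H$ has branch vertices $v$ and $w$ with $v\notin\{p,q\}$. The graph $H-v$ is a tree and $K-v$ is connected, so we can extend $H-v$ to a spanning tree $U$ of $K-v$. For each arc $e$ at $v$, let $T_e\in S(K)$ consist of $U$ and the edge of $e$.

In the tour of $T_e$, the arcs at $v$ form the excursion behind $\bar e$. Deleting them leaves a cyclic ordering $\Omega$ of the other arcs. In $\Omega$, an arc $d$ is followed by $\sigma\bar d$ if its edge is in $U$ and by $\sigma d$ otherwise. So $\Omega$ does not depend on $e$.

Fix an arc $e$ at $v$ and put $e'=\sigma e$. Let $X$ be the set of arcs $d$ at $v$ such that $\bar d$ lies in the stretch of $\Omega$ from $\bar e$ to $\bar e'$, both ends included. In particular $e,e'\in X$. We claim that
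\begin{equation}\label{leaf}
F^+_{p,q}(T_{e'})-F^+_{p,q}(T_e)=\Bigl[\sum_{d\in X}\partial d\Bigr].
\end{equation}

To see this, start both tours at $a=\bar e$. An edge of $K-v$ outside $U$ gives the same chip in both tours. In the tour of $T_e$, the arcs at $v$ come immediately after $a$, so every non-tree edge at $v$ gives its chip to $v$. In the tour of $T_{e'}$, the arcs at $v$ come immediately after $\bar e'$. So the edge of an arc $d\neq e'$ at $v$ gives its chip to $h(d)$ if $d\in X$, and to $v$ otherwise. Therefore
$$\beta_a(T_{e'})-\beta_a(T_e)=\sum_{d\in X\setminus\{e'\}}\partial d.$$
Since $v$ is a leaf of both trees, for every $x\neq v$ we have
$$R_x(T_{e'})-R_x(T_e)=\varphi(e)-\varphi(e')=-[\partial e'].$$
By \eqref{M}, the function $F^+_{p,q}$ equals $[\beta_a]+R_{h(e)}-R_p-R_q$ up to a constant. None of $h(e),p,q$ is $v$, so \eqref{leaf} follows.

As $b_p=r_q$, Corollary~\ref{criterion} shows that \eqref{leaf} vanishes. By Lemma~\ref{star}, $X$ contains all arcs at $v$. In other words, the first arc with head $v$ after $\overline{\sigma e}$ in $\Omega$ is $\bar e$. This holds for every $e$. Hence the arcs $\bar e$ occur in $\Omega$ in the \emph{reverse} of the cyclic order of the arcs $e$ around $v$.

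Now let $e_i$ and $f_i$ be the arcs at $v$ and at $w$ of the $i$th path of $H$, for $i=1,2,3$. If this path is a single edge, then $\bar e_i=f_i$. Otherwise $f_i$ is an arc of $U$, and $\bar e_i$ lies in the excursion behind $f_i$. So the cyclic order of $\bar e_1,\bar e_2,\bar e_3$ in $\Omega$ is that of $f_1,f_2,f_3$ around $w$. Since $H$ is of type I, this is the \emph{same} as the order of $e_1,e_2,e_3$ around $v$, a contradiction.
\end{proof}

\begin{Prop}\label{sufficient}
Let $K$ be a ribbon graph without cut vertices, and let $p,q$ be vertices, possibly equal. If every type I subgraph of $K$ has branch vertices $p$ and $q$, then $b_p=r_q$.
\end{Prop}

\begin{proof}
If $p=q$, there is no type I subgraph, and we apply Lemma~\ref{theta} and Theorem~\ref{planar}. Let $p\neq q$, and let $K'$ be the planar ribbon graph of Lemma~\ref{pieces}. By Theorem~\ref{planar}, $b_p=r_p=r_q$ on $K'$. The torsor $r_q$ is the same on $K$ and $K'$, because its definition does not use the cyclic ordering around $q$. It remains to show that $b_p$ is also the same.

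Fix an arc $a$ at $p$ and a spanning tree $T$, and read the tour from $a$. Let $d$ be the last arc of the path in $T$ from $p$ to $q$. The excursion behind $d$ contains every arc at $q$ and no arc at $p$. The rest of the tour does not involve the ordering around $q$.

This excursion is a concatenation of segments, one for each arc $f$ at $q$, taken in cyclic order from $\sigma\bar d$ to $\bar d$. The segment of $f$ consists of $f$, followed by the excursion behind $f$ if $f$ is a tree arc other than $\bar d$. Such an excursion runs over a subtree that avoids $p$ and $q$. So all arcs in the segment of $f$ lie in the piece of $f$.

Passing from $K$ to $K'$ permutes these segments, and it preserves the relative order of the segments in any one piece. The two arcs of an edge lie in the same piece, so their order is unchanged. Hence $\beta_a(T)$ is the same on $K$ and $K'$, and so is $b_p$.
\end{proof}

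\begin{Prop}\label{same}
Let $K$ be a ribbon graph without cut vertices, and let $p\neq q$. Then $r_p=r_q$ if and only if $K$ is planar.
\end{Prop}

\begin{proof}
The ``if'' part is contained in Theorem~\ref{planar}. For the converse, put $\lambda(d)=\varphi(d)-\varphi(\bar d)$ and extend $\lambda$ additively to walks. Note that $\lambda(\bar d)=-\lambda(d)$. Moving the root of a tree $T$ from $x$ to $y$ reverses exactly the rotors on the path $P$ in $T$ from $x$ to $y$, so
$$R_x(T)-R_y(T)=\lambda(P).$$
Every path extends to a spanning tree. Hence $r_x=r_y$ if and only if $\lambda$ takes the same value on all paths from $x$ to $y$.

Assume that $r_p=r_q$, and let $C$ be a cycle. By Menger's theorem, there are two disjoint paths, possibly trivial, from $\{p,q\}$ to $C$, each meeting $C$ only in its last vertex. Joining them along the two halves of $C$ gives two paths from $p$ to $q$ whose $\lambda$-values differ by $\pm\lambda(C)$. So $\lambda(C)=0$. It follows that $\lambda$ vanishes on all closed walks, and thus $r_x=r_y$ for all $x$ and $y$. By Theorem~\ref{planar}, $K$ is planar.
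\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
By Corollary~\ref{criterion} and Lemma~\ref{blocks}, we have $b_p=r_q$ if and only if $b_{p_K}=r_{q_K}$ on every block $K$ and all the functions $\eta^+_{K,L}$ are constant. The first requirement is (i) by Propositions~\ref{necessary} and~\ref{sufficient}. The second is (ii) by Lemma~\ref{cross}. This proves (a).

In the same way, each of $r_p=r_q$ and $b_p=b_q$ holds if and only if $r_{p_K}=r_{q_K}$ on every block $K$ and all the functions $\eta^-_{K,L}$ are constant. By Proposition~\ref{same}, the first requirement says that every block $L$ with $p_L\neq q_L$ is planar. By Lemma~\ref{cross}, the second says that no such block crosses another block. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $p=q=v$ in Theorem~\ref{two}(a). The branch vertices of a theta are distinct, so condition (i) there says that no block has a type I subgraph. By Lemma~\ref{theta}, this means that every block is planar. Condition (ii) becomes condition (ii) of Theorem~\ref{main}.
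\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (1) is immediate from Theorem~\ref{main}. So is (2), because $v_L=v\neq c$ for every vertex $v$ of $L-c$.

For (3), suppose first that $G$ has a type I subgraph. Since $G$ is simple, this subgraph has at least four vertices. It lies in a block, so (1) applies. Otherwise all blocks are planar, and the two cycles of a type II subgraph lie in distinct blocks $K$ and $L$. These cross at some vertex $c$, and each has at least three vertices. In a simple graph no block bisects another, so $b_v\neq r_v$ for every $v\neq c$ in $K\cup L$. For sharpness, take two triangles crossing at $c$ and attach a path of length $n-5$ to $c$. By Theorem~\ref{main}, the torsors agree at $c$ and along the path.

For (4), Theorem~\ref{two}(b) shows that the $r_v$ are pairwise distinct, and so are the $b_v$. By Lemma~\ref{theta} there is a type I subgraph. By Theorem~\ref{two}(a), the equality $b_p=r_q$ forces $p$ and $q$ to be its two branch vertices.
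\end{proof}

\begin{Ex}\label{examples}
The exceptional cases in the theorems all occur.
\begin{enumerate}
\item Join a vertex $c$ to each of $w_1,\dots,w_{2k}$ by two edges $e_i,e_i'$, and order the edges around $c$ as $(e_1,\dots,e_{2k},e_1',\dots,e_{2k}')$. This ribbon graph has genus $k$, and any two of its blocks bisect each other. So $b_v=r_v$ for every $v$, although different basepoints give different torsors. The case $k=1$ is the example at the end of \cite{Ding}.
\item Let a triangle $L$ cross a double edge $K$ at $c$. Then $L$ bisects $K$, but $K$ does not bisect $L$. The torsors agree at the three vertices of $L$ and differ at the fourth vertex. So Corollary~\ref{cor}(3) needs $G$ to be simple.
\item Join $p$ and $q$ by at least three internally disjoint paths, with arbitrary cyclic orderings around $p$ and $q$. Every theta has branch vertices $p$ and $q$, so $b_p=r_q$ and $b_q=r_p$. Thus the exception in Corollary~\ref{cor}(4) occurs for simple graphs of arbitrarily large genus.
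\end{enumerate}
\end{Ex}

\begin{Rem}
Corollary~\ref{cor}(2) explains the role of the simplicity assumption in Theorem~\ref{known}. A block can be bisected at $c$ only if each of its other vertices is joined to $c$ by an even number of edges. Hence Theorem~\ref{known} remains true for every loopless ribbon graph in which any two adjacent vertices are joined by an odd number of edges. By Corollary~\ref{cor}(1), it also remains true for every loopless ribbon graph without cut vertices, whatever the multiplicities.
\end{Rem}

\end{document}
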